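\documentclass{amsart}

\usepackage{amssymb, mathtools, enumerate}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\rest}{\mathbin{\vartriangleright}}
\newcommand{\arest}{\mathbin{\vartriangleright'}}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\pref}{\sqcup}
\newcommand{\upd}{{[\phantom{x}]}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\MM}{\mathsf{M}_\sigma}
\newcommand{\JJ}{\mathsf{J}_\sigma}
\newcommand{\AEA}{\forall\exists\forall}
\newcommand{\EAE}{\exists\forall\exists}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
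\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title[Complete representation for domain restriction]{Complete representation by partial functions: a classification of the signatures containing domain restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first-order axiomatisability of complete representability by partial functions for every signature consisting of domain restriction and any of antidomain restriction, composition, intersection, update, preferential union, domain, antidomain, and range. If antidomain restriction is expressible, then the meet-completely and the join-completely representable algebras are each axiomatised by one universal-existential-universal sentence, and by no existential-universal-existential theory. If it is not, then the join-completely representable algebras never form an elementary class, and the meet-completely representable algebras do so exactly when preferential union is absent and update, if present, is accompanied by intersection and not by range. All the elementary classes are finitely axiomatisable. This solves three problems of McLean. Along the way we prove the conjecture of Egrot and Hirsch that the bounded distributive lattices having a join-complete representation, those having a meet-complete representation, and those having one of each all form non-elementary classes.
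\end{abstract}

\maketitle

\section{Introduction}

A set of partial functions closed under some chosen operations is an algebra, and the first question about any choice of operations is which abstract algebras can be represented in this way. The answer is frequently a finite list of axioms \cite{schein,hjm}. In particular, Jackson and Stokes \cite{js} found such lists for a large family of signatures containing \emph{domain restriction}.

Domain restriction makes the inclusion order definable, so one can ask more of a representation: that it be \emph{meet complete}, sending the infima that exist to intersections, or \emph{join complete}, sending the suprema that exist to unions. These are second-order demands. For Boolean algebras represented by sets, they nevertheless amount to the first-order condition of being atomic \cite{abian,hh}. For bounded distributive lattices, Egrot and Hirsch \cite{eh} showed that having a single representation with both properties is not a first-order condition. They conjectured the same of having a join-complete representation, of having a meet-complete one, and of having one of each. Egrot \cite{egrot} later proved the analogues of the first two statements for posets.

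For partial functions, complete representability was first axiomatised for two individual signatures \cite{mclean17,bm}. The most general result we know of is that of McLean \cite{mclean}, who gives universal-existential-universal ($\AEA$) axiomatisations of the meet-completely representable algebras for 14 signatures. All 14 contain \emph{antidomain restriction}, none contains range, and those with composition also have intersection. Join-complete representability is settled there when intersection is present, since the two notions then agree. That paper ends with three problems, which ask what happens when composition occurs without intersection, when antidomain restriction is weakened to domain restriction, and when range is added \cite[Problems~8.1--8.3]{mclean}.

In this paper we solve all three, as part of a classification that covers both kinds of completeness and every signature formed from domain restriction and any of eight further operations. The outcome is Theorem~\ref{thm:main}, which is displayed in Table~\ref{table}.

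\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
signature $\sigma$ & meet complete & join complete\\
\hline
contains $\arest$ or $\A$ & $\AEA$ & $\AEA$\\
\hline
omits $\arest$ and $\A$, contains $\pref$ & not elementary & not elementary\\
\hline
omits $\arest$, $\A$, and $\pref$, and & &\\
\quad contains $\upd$; omits $\wedge$ or contains $\R$ & not elementary & not elementary\\
\quad contains $\upd$ and $\wedge$; omits $\R$ & $\AEA$ & not elementary\\
\quad omits $\upd$ and $\R$; contains $\compo$ & $\AEA$ & not elementary\\
\quad omits $\upd$; omits $\compo$ or contains $\R$ & $\forall$ & not elementary\\
\hline
\end{tabular}
\vspace{.2cm}
\caption{Complete representability for signatures containing $\rest$. A quantifier prefix means that one sentence of that form axiomatises the class. No class marked $\AEA$ has an $\EAE$ axiomatisation.}\label{table}
\end{table}

Section~\ref{sec:defs} contains the definitions. In Section~\ref{sec:filters} we list conditions satisfied by the sets of functions defined at the points of a representation, and in Section~\ref{sec:rep} we build a representation from any family of sets satisfying them.

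In Section~\ref{sec:axioms} we obtain the positive entries of the table, by showing that a first-order definable family can be used. The main observation is that completeness forces certain points to be singled out by pairs of functions that differ only there. We do not need an axiomatisation of plain representability for any signature.

In Section~\ref{sec:lattices} we prove all three parts of the conjecture of Egrot and Hirsch (Theorem~\ref{thm:eh}). In Section~\ref{sec:negative} we obtain the negative entries of the table from the lattices constructed for that purpose and from one further example. Section~\ref{sec:problems} poses two problems.

\section{Algebras of partial functions and complete representations}\label{sec:defs}

We identify partial functions with their graphs. We write $\id_W$ for the identity function on $W$, and $f(W)$ for the image of $W$ under $f$. In a poset, $\up a$ and $\down a$ are the principal up-set and down-set of $a$. Standard model theory is used as in \cite{hodges}.

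\begin{definition}
The following operations are defined on the partial functions on a set $X$.
\begin{itemize}
\item \defn{Domain restriction} $f \rest g$ and \defn{antidomain restriction} $f \arest g$ are the restrictions of $g$ to $\dom(f)$ and to $X \setminus \dom(f)$ respectively.
\item \defn{Composition} $f \compo g$ applies $f$ and then $g$.
\item \defn{Intersection} $f \wedge g$ is $f \cap g$.
\item \defn{Preferential union} $f \pref g$ is $f \cup (f \arest g)$.
\item \defn{Update} $f[g]$ is $(f \rest g) \cup (g \arest f)$.
\item \defn{Domain} $\D(f)$, \defn{antidomain} $\A(f)$, and \defn{range} $\R(f)$ are the identity functions on $\dom(f)$, on $X \setminus \dom(f)$, and on $f(X)$ respectively.
\end{itemize}
Let $\Omega$ be the set of these nine symbols, and let $\sigma \subseteq \Omega$. A \defn{representation} of a $\sigma$-algebra $\alg A$ is an injection from $\alg A$ to the partial functions on some set that preserves the operations in $\sigma$.
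\end{definition}

Adding a term-definable operation to a signature affects none of our questions. We have $f \rest g = (f \arest g) \arest g$ and $f \arest g = \A(f) \rest g$. So \emph{we assume throughout that $\sigma \subseteq \Omega$ contains $\rest$, and that it contains $\arest$ if it contains $\A$}. This covers every signature considered in \cite{mclean}.

In a $\sigma$-algebra, put
\[a \leq b \iff a \rest b = a, \qquad a \sqsubseteq b \iff b \rest a = a, \qquad a \sim b \iff a \sqsubseteq b \sqsubseteq a.\]
A representation turns these into inclusion of functions, inclusion of domains, and equality of domains. Meets and joins always refer to $\leq$.

\begin{definition}
A representation $\theta$ is \defn{join complete} if $\theta(\bigvee S) = \bigcup_{s \in S} \theta(s)$ whenever $\bigvee S$ exists. It is \defn{meet complete} if $\theta(\bigwedge S) = \bigcap_{s \in S}\theta(s)$ whenever $S$ is nonempty and $\bigwedge S$ exists. We write $\JJ$ and $\MM$, respectively, for the classes of $\sigma$-algebras having such representations.
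\end{definition}

Both properties can be checked one point at a time. Given $\theta$, the \defn{type} of a point $x$ is $\tp(x) \coloneqq \{a \mid x \in \dom \theta(a)\}$, and the \defn{label} of a pair $(x,y)$ is $\{a \mid (x,y) \in \theta(a)\}$. Call an up-set $F$ of a poset \defn{meet closed} if it contains every existing meet of a nonempty subset of $F$, and \defn{inaccessible} if $\bigvee S \in F$ implies $S \cap F \neq \varnothing$.

We say that $\alg A$ is \defn{left distributive} if $a \compo \bigwedge S = \bigwedge_{s \in S} (a \compo s)$ whenever $S$ is nonempty and $\bigwedge S$ exists. If $\sigma$ omits composition, this condition is vacuous. The last two parts of the next lemma are from \cite[Sections 3 and 5]{mclean}.

\begin{lemma}\label{lem:pointwise}
Let $\theta$ be a representation of $\alg A$.
\begin{enumerate}
\item $\theta$ is join complete if and only if all types are inaccessible.
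\item $\theta$ is meet complete if and only if all labels are meet closed.
\item If $\theta$ is meet complete, then $\alg A$ is left distributive.
\item If $\theta$ is meet complete and $\sigma$ contains $\arest$, then $\theta$ is join complete.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the union $\bigcup_s \theta(s)$ is a restriction of $\theta(\bigvee S)$, so the two are equal just when their domains are. Part (2) restates the definition. For (3), we have $\theta(a) \compo \bigcap_s \theta(s) = \bigcap_s (\theta(a) \compo \theta(s))$, because $\theta(a)$ is a function.

For (4), the least element $0 = a \arest a$ is represented by $\varnothing$, which deals with the empty join. Let $a = \bigvee S$ with $S$ nonempty. If $d \leq s \arest a$ for all $s \in S$, then $d \arest a$ is an upper bound of $S$, and so $d = 0$. Hence $\bigwedge_s (s \arest a) = 0$, giving $\bigcap_s (\theta(a) \setminus \theta(s)) = \varnothing$.
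\end{proof}

For a given up-set, the quantification over subsets can be removed. The same idea underlies the proof of pseudo-elementarity in \cite[Section~3]{eh}.

\begin{lemma}\label{lem:fo}
Let $F$ be an up-set of a poset.
\begin{enumerate}
\item $F$ is meet closed if and only if, for each $c \notin F$, the set $F \cap \up c$ is empty or has a lower bound $d \nleq c$.
\item $F$ is inaccessible if and only if, for each $c \in F$, the set $\down c \setminus F$ has an upper bound $d \ngeq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $c$ is the meet of a nonempty subset of $F$ exactly when $F \cap \up c$ is nonempty and has meet $c$. It is the join of a set disjoint from $F$ exactly when it is the join of $\down c \setminus F$.
\end{proof}

\section{Filters and germs}\label{sec:filters}

In this section we describe types abstractly. Representation by means of filters and their quotients is the method of \cite{js}, and our germs are close to the ultrasubsets of \cite{hjm}. What we need in addition is control over which filters are used.

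A \defn{test} is a value of one of the operations $\D$, $\A$, $\R$ that belong to $\sigma$. The following finitely many equations, all valid for partial functions, are the \defn{basic laws}.
\begin{itemize}
\item The operation $\rest$ is associative and idempotent, and $a \rest b \rest c = b \rest a \rest c$.
\item If $\sigma$ contains composition, then composition is associative,
\[(h \rest a) \compo b = h \rest (a \compo b), \qquad a \compo (h \rest b) = (a \compo h) \rest (a \compo b),\]
and every test $t$ satisfies $t \compo a = t \rest a$ and $a \compo t \leq a$.
\end{itemize}
They imply that $\leq$ is a partial order and that composition is monotone in its second argument. For this section and the next, $\alg A$ satisfies the basic laws.

\begin{definition}
A \defn{filter} is a nonempty $P \subseteq \alg A$ such that $a \rest b \in P$ if and only if $a, b \in P$. Write $a \equiv_P b$ if $a, b \in P$ and $h \rest a = h \rest b$ for some $h \in P$. This is an equivalence relation on $P$, and its classes are the \defn{germs} of $P$. We write $a/P$ for the germ containing $a$, with $a/P \coloneqq \varnothing$ when $a \notin P$. The filter is \defn{closed} if all its germs are meet closed.
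\end{definition}

If $h, a \in P$, then $h \rest a \equiv_P a$. If $a \in P$ and $a \leq b$, then $a \equiv_P b$, so filters and germs are up-sets.

When $\sigma$ contains composition, put $Pa \coloneqq \{b \mid a \compo b \in P\}$. By the basic laws this set is a filter or empty. It is empty if $a \notin P$, since $a \compo b = a \rest (a \compo b)$. The basic laws also give
\begin{equation}\label{eq:action}
\begin{aligned}
a \equiv_P a' &\implies (a \compo b)/P = (a' \compo b)/P,\\
b \equiv_{Pa} b' &\implies a \compo b \equiv_P a \compo b',\\
t \in P \text{ is a test} &\implies (t \compo b)/P = b/P.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:closed}
In a meet-complete representation, every nonempty type is a closed filter. If $\sigma$ contains composition, $\alg A$ is left distributive, and $P$ is a closed filter, then each nonempty $Pa$ is closed.
\end{lemma}

\begin{proof}
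Let $S$ be a nonempty subset of a germ, with a meet. It is enough to show that $\bigwedge S$ lies in the filter, since it is then equivalent to each member of $S$. For the filter $\tp(x)$, the members of $S$ all take the same value at $x$, so $\bigwedge S$ is defined at $x$. For the filter $Pa$, the elements $a \compo s$ lie in one germ of $P$ by \eqref{eq:action}, so their meet $a \compo \bigwedge S$ is in $P$.
\end{proof}

\begin{definition}
A filter $P$ is \defn{$\sigma$-prime} if all tests in $P$ lie in one germ, and each of the following holds for all $a, b$ whenever its operation is in $\sigma$.
\begin{itemize}
\item $(a \arest b)/P$ is $b/P$ if $a \notin P$, and $\varnothing$ otherwise.
\item $(a \wedge b)/P$ is $a/P$ if $a/P = b/P$, and $\varnothing$ otherwise.
\item $(a \pref b)/P$ is $a/P$ if $a \in P$, and $b/P$ otherwise.
\item $a[b]/P$ is $b/P$ if $a, b \in P$, and $a/P$ otherwise.
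\item $\D(a) \in P \iff a \in P$.
\item $\A(a) \in P \iff a \notin P$.
\end{itemize}
\end{definition}

When $\sigma$ contains $\R$, we need to say that $a$ may send a point of type $P$ to one of type $Q$. We write $P \xrightarrow{a} Q$ if $a \in P$ and
\begin{itemize}
\item in case $\sigma$ contains composition, $Q = Pa$;
\item otherwise, $\R(b) \in Q$ for all $b \in a/P$, and $Q = P$ if $a/P$ contains a test.
\end{itemize}
In both cases the relation depends on $a$ only through $a/P$.

\begin{definition}
A set $\mathcal P$ of $\sigma$-prime filters is \defn{admissible} if the following hold, where $P$ and $Q$ range over $\mathcal P$.
\begin{enumerate}
\item[(A1)] If $a \neq b$, then $a/P \neq b/P$ for some $P$.
\item[(A2)] If $\sigma$ contains composition and $a \in P$, then either $Pa \in \mathcal P$, or $Pa = \varnothing$ and $\A \notin \sigma$.
\item[(A3)] If $\sigma$ contains composition and at least one of $\wedge$ and $\R$, then $a \compo b \equiv_P a \compo c$ implies $b \equiv_{Pa} c$.
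\item[(A4)] If $\sigma$ contains $\R$, then for every $a \in P$ there is a $Q$ with $P \xrightarrow{a} Q$; and $\R(a) \in Q$ if and only if $P \xrightarrow{a} Q$ for some $P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:types}
Let $\alg A$ be an algebra of partial functions on $X$. Let $W \subseteq X$, and suppose $P = \tp(W) \coloneqq \{a \mid W \subseteq \dom(a)\}$ is nonempty.
\begin{enumerate}
\item $P$ is a filter satisfying \textup{(A3)}. If $\sigma$ contains composition and $a \in P$, then $Pa = \tp(a(W))$.
\item $P$ is $\sigma$-prime if $\sigma$ omits $\arest$, $\pref$, and $\upd$. When $W$ is a singleton, $P$ is also $\sigma$-prime if $\sigma$ contains $\arest$, or contains $\wedge$ and omits $\pref$.
\item If $\sigma$ contains $\arest$, the nonempty types of points form an admissible set.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that functions in the same germ of $P$ agree on $W$.

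(1) Only (A3) needs comment. If $h$ witnesses $a \compo b \equiv_P a \compo c$, then either of $b \wedge c$ and $\R(h \rest a)$ lies in $Pa$ and witnesses $b \equiv_{Pa} c$.

(2) Two elements are equivalent if they have a common lower bound in $P$. For tests $t, t' \in P$, one is $t \rest t'$. Likewise $a \equiv_P b$ if and only if $a \wedge b \in P$. The condition on $\D$ is clear, and this proves the first assertion.

If $W$ is a singleton, each operation yields a member of $P$ exactly when it should, and it remains to identify the germs. We have $a \leq a \pref b$. The element $a \arest b$ is below $b$ and $a \pref b$, and $a \rest b$ is below $b$ and $a[b]$. Finally, if $a \in P$ and $b \notin P$, then either of $b \arest a$ and $a \wedge a[b]$ is a member of $P$ below $a$ and $a[b]$.

(3) For (A1), use a point where $a$ and $b$ differ. Condition (A2) follows from (1), as no type is empty when $\A \in \sigma$. For (A4), we have $\tp(x) \xrightarrow{a} \tp(a(x))$ for every $x \in \dom(a)$, and every point of $\dom(\R(a))$ is of the form $a(x)$. That $P \xrightarrow{a} Q$ implies $\R(a) \in Q$ holds either by definition or because $a \compo \R(a) = a$.
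\end{proof}

\section{A representation}\label{sec:rep}

We now prove a converse to Lemma~\ref{lem:types}(3), valid for every signature. For signatures with composition we begin from an action like that of \cite[Proposition~6.1]{mclean}, with germs in place of atoms. Such an action need not represent range, and we correct this by attaching the missing preimages. The condition (A3) that allows this is a local form of Schein's cancellation law for range \cite{schein}; see also \cite{hjm}.

\begin{proposition}\label{prop:rep}
Let $\alg A$ satisfy the basic laws, and let $\mathcal P$ be admissible. Then $\alg A$ has a representation $\theta$ whose nonempty types all belong to $\mathcal P$ and for which the following hold.
\begin{enumerate}
\item If the members of $\mathcal P$ are inaccessible, then $\theta$ is join complete.
\item If the members of $\mathcal P$ are closed, and either $\alg A$ is left distributive or $\R \in \sigma$, then $\theta$ is meet complete.
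\end{enumerate}
\end{proposition}

\begin{proof}
Consider a set $X$ with a partial function $\theta(a) \colon x \mapsto x \cdot a$ for each $a \in \alg A$, and define types as before. Call $x$ \emph{free} if, for $a, b \in \tp(x)$, the equality $x \cdot a = x \cdot b$ implies $a \equiv_{\tp(x)} b$. Call $X$ an \emph{approximation} if the following hold.
\begin{enumerate}[(i)]
\item Every type belongs to $\mathcal P$, except that types may be empty if $\A \notin \sigma$.
\item If $a \equiv_{\tp(x)} b$, then $x \cdot a = x \cdot b$.
\item If $t \in \tp(x)$ is a test, then $x \cdot t = x$.
\item Each member of $\mathcal P$ is the type of a free point. If $\sigma$ contains $\wedge$ or $\R$, then all points are free.
\item If $\sigma$ contains composition, then $\theta(a \compo b) = \theta(a) \compo \theta(b)$.
\end{enumerate}
In an approximation, $\theta$ is injective by (A1) and (iv). The definition of a $\sigma$-prime filter, applied at each point, together with (v), shows that $\theta$ preserves every operation in $\sigma$ except possibly $\R$. By (iii), it preserves $\R$ as well provided the image of each $\theta(a)$ is $\{y \mid \R(a) \in \tp(y)\}$.

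\smallskip
\noindent\underline{Without composition} \,Let $G$ be an infinite abelian group at least as large as $\alg A$ and $\mathcal P$, and put $X = \mathcal P \times \mathbb Z_2 \times G^{\N}$. For each $P \in \mathcal P$, assign distinct elements $c_{P,\gamma} \in G$ to the germs $\gamma$ of $P$. For each germ $\gamma = a/P$, choose also a map $\pi_{P,\gamma} \colon G \to \mathcal P$. If $\R \in \sigma$, we require its image to be $\{Q \in \mathcal P \mid P \xrightarrow{a} Q\}$, which is nonempty by (A4).

For $x = (P, i, g_0, g_1, \dots)$, let $x \cdot a$ be defined just when $a \in P$. With $\gamma = a/P$, put
\[x \cdot a = \begin{cases}
x & \text{if $\gamma$ contains a test,}\\
(\pi_{P,\gamma}(g_0),\, i+1,\, g_1 + c_{P,\gamma},\, g_2,\, g_3, \dots) & \text{otherwise.}
\end{cases}\]
At most one germ of $P$ contains a test, so all points are free and we have an approximation. If $\R \in \sigma$, then $\theta(a)$ maps the points of type $P$ \emph{onto} the points whose type $Q$ satisfies $P \xrightarrow{a} Q$. (When $\gamma$ contains a test, $Q = P$ is the one such type.) By (A4), range is preserved.

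\smallskip
\noindent\underline{With composition} \,For $P \in \mathcal P$, let $r_P$ be the germ containing the tests in $P$ if there are any, and a new point otherwise. Let $X_P$ consist of $r_P$ and the germs of $P$, with
\[r_P \cdot b = b/P, \qquad (a/P) \cdot b = (a \compo b)/P,\]
where an empty right-hand side means `undefined'. By \eqref{eq:action} these rules are well defined, agree where both apply, and satisfy (ii). The type of $r_P$ is $P$, and that of $a/P$ is $Pa$, so (A2) gives (i). The choice of $r_P$ and the law $a \compo t \leq a$ give (iii). Associativity, with the fact that $a \compo b \in P$ implies $a \in P$, gives (v). The point $r_P$ is free, and the other points are free when (A3) applies. So the disjoint union of the $X_P$ is an approximation. If $\R \notin \sigma$, it is our representation.

Suppose $\R \in \sigma$, and let $X$ be an approximation. By (v) and (A4), the type $\tp(x \cdot a) = \tp(x)a$ contains $\R(a)$. Conversely, suppose $\R(a) \in Q = \tp(y)$. By (A4), choose $P \in \mathcal P$ with $Pa = Q$, and let $y'$ be the point $a/P$ in a new copy of $X_P$. Both $y$ and $y'$ are free and have type $Q$. Hence
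\[y' \cdot b \longmapsto y \cdot b \qquad (b \in Q)\]
is a well-defined bijection from a subset of $X_P$ to a subset of $X$. By (v), both subsets are closed under the action and the bijection is an isomorphism between them. Taking $b = \R(a)$ shows that it sends $y'$ to $y$. Glue the copy of $X_P$ to $X$ along this isomorphism, so that now $y = r_P \cdot a$.

Do this for all such pairs $(y,a)$ at once, with a separate copy for each. The result is a union of $X$ and copies of the sets $X_P$, each of them closed under the action and retaining its original action. Conditions (i)--(iii), (v), and freeness involve only the points reachable from a given point, so we again have an approximation. Start from the disjoint union of the $X_P$, repeat this step $\omega$ times, and take the union. This is an approximation that preserves range.

\smallskip
\noindent\underline{Completeness} \,We use Lemma~\ref{lem:pointwise}, from which (1) is immediate. For (2), a nonempty label of a pair $(x,y)$ with $x$ free is a germ, so it is meet closed. A point that is not free occurs only when $\sigma$ contains composition and omits $\R$. It has the form $a/P$, and the nonempty labels of pairs starting there are of the form $\{b \mid a \compo b \in \gamma\}$ for germs $\gamma$ of $P$. These are meet closed by left distributivity.
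\end{proof}

\section{Axiomatising the classes}\label{sec:axioms}

Call a family of subsets of a $\sigma$-algebra \defn{simply defined} if it is given by a fixed finite union of expressions
\[\bigl\{\, \{h \mid \psi(h, \bar p)\} \bigm| \delta(\bar p) \,\bigr\},\]
with $\psi$ quantifier free and $\delta$ universal.

\begin{lemma}\label{lem:syntax}
Given the basic laws, left distributivity is expressed by a $\AEA$ sentence. So is each of the following statements about a simply defined family: its members are $\sigma$-prime filters; it is admissible; its members are closed filters; its members are inaccessible filters.
\end{lemma}

\begin{proof}
Refer to members $P, Q$ of the family by their parameters. Membership of $P$ and of $Pa$ is quantifier free. The statements `$a \equiv_P b$' and `$a$ is a test' are existential. The statements $P = Q$, $Pa = Q$, $Pa = \varnothing$, and $P \xrightarrow{a} Q$ are universal. So are `$d$ is a lower bound of $(a/P) \cap \up c$' and `$d$ is an upper bound of $\down c \setminus P$'. Left distributivity says that all the up-sets $\{b \mid c \leq a \compo b\}$ are meet closed.

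By Lemma~\ref{lem:fo}, each statement in question is therefore a finite conjunction of sentences $\forall \bar x\, \exists \bar y\, \varphi$, with $\varphi$ a Boolean combination of universal formulas. Such a $\varphi$ is equivalent to an $\exists\forall$ formula.
\end{proof}

The next definition supplies the family we need for most signatures.

\begin{definition}
Let $f \nleq g$ be elements of a $\sigma$-algebra.
\begin{itemize}
\item If $\sigma$ contains $\arest$, the pair $(f,g)$ is \defn{critical} if every $h$ satisfies $h \rest f \leq g$ or $h \arest f \leq g$.
\item If $\sigma$ contains $\upd$ but not $\arest$, the pair is \defn{critical} if $f \sqsubseteq g$ and every $h$ satisfies $h \rest f \leq g$ or $f[h \rest g] \leq g$.
\end{itemize}
Let $\mathcal C$ be the simply defined family of the sets $P_{f,g} \coloneqq \{h \mid h \rest f \nleq g\}$ for critical pairs $(f,g)$.
\end{definition}

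In an algebra of partial functions, call a point \defn{branching} if two of the functions are defined there and take different values.

\begin{lemma}\label{lem:critical}
Let $\alg A$ be an algebra of partial functions.
\begin{enumerate}
\item If $(f,g)$ is critical, then $\dom(f \setminus g)$ is nonempty and all its points have type $P_{f,g}$.
\item If $\sigma$ contains $\arest$ and the identity representation is join complete, then $\mathcal C$ is exactly the set of nonempty types.
\item If $\sigma$ contains $\wedge$ and $\upd$ but not $\arest$, and the identity representation is meet complete, then $\mathcal C$ contains the type of every branching point.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f \nleq g$, the set $W = \dom(f \setminus g)$ is nonempty. The inequality $h \rest f \leq g$ says that $\dom(h)$ is disjoint from $W$. The inequality $h \arest f \leq g$ says that $\dom(h)$ includes $W$, and so does $f[h \rest g] \leq g$ when $f \sqsubseteq g$. This proves (1).

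(2) Let $f \in \tp(x)$. As $\tp(x)$ is inaccessible, $\down f \setminus \tp(x)$ has an upper bound $g \ngeq f$. If $h \notin \tp(x)$, then $h \rest f \leq g$. If $h \in \tp(x)$, then $h \arest f \leq g$. So $(f,g)$ is critical and the points of $W$ have the same type as $x$. Together with (1), this proves (2).

(3) Let $a(x) \neq g(x)$. Restricting each function to the domain of the other, we may assume $a \sim g$. Put $c = a \wedge g$ and
\[S = \{s \mid c \leq s \leq a \text{ and } x \in \dom(s)\}.\]
Then $a \in S$, and $c$ is not the meet of $S$, because $x \notin \dom(c)$. So $S$ has a lower bound $f \nleq c$. Since $f \leq a$, we have $f \sqsubseteq g$ and $f \nleq g$, and $W = \dom(f) \setminus \dom(c)$.

The element $a \wedge g[h \rest a]$ is the restriction of $a$ to $\dom(c) \cup \dom(h)$. If $h \in \tp(x)$, it belongs to $S$, and so $\dom(h)$ includes $W$. The element $a \wedge a[h \rest g]$ is the restriction of $a$ to the points that are in $\dom(c)$ or outside $\dom(h)$. If $h \notin \tp(x)$, it belongs to $S$, and so $\dom(h)$ is disjoint from $W$. Hence $(f,g)$ is critical and $P_{f,g} = \tp(x)$.
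\end{proof}

We can now treat all signatures containing antidomain restriction together. The following extends \cite[Theorems 7.1 and 7.4]{mclean} and answers Problems 8.1 and 8.3 of that paper.

\begin{theorem}\label{thm:arest}
Let $\sigma$ contain $\arest$, and let $\alg A$ be a $\sigma$-algebra.
\begin{enumerate}
\item $\alg A \in \JJ$ if and only if the basic laws hold and $\mathcal C$ is an admissible set of inaccessible filters.
\item $\alg A \in \MM$ if and only if the basic laws hold, $\alg A$ is left distributive, and $\mathcal C$ is an admissible set of closed filters.
\end{enumerate}
Hence each of $\JJ$ and $\MM$ is axiomatised by a $\AEA$ sentence.
\end{theorem}

\begin{proof}
The conditions are sufficient by Proposition~\ref{prop:rep}. Conversely, a representation of either kind is join complete, so $\mathcal C$ is its set of nonempty types by Lemma~\ref{lem:critical}. This set is admissible by Lemma~\ref{lem:types}, and the other conditions follow from Lemmas \ref{lem:pointwise} and~\ref{lem:closed}. Lemma~\ref{lem:syntax} provides the sentences.
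\end{proof}

There are two groups of signatures without antidomain restriction for which $\MM$ is elementary.

\begin{theorem}\label{thm:horn}
Let $\sigma \subseteq \{\rest, \compo, \wedge, \D, \R\}$.
\begin{enumerate}
\item If $\sigma$ contains composition and omits $\R$, then $\MM$ consists of the left-distributive representable algebras and is axiomatised by a $\AEA$ sentence.
\item Otherwise, $\MM$ consists of all representable algebras and is axiomatised by a universal sentence.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $P_e = \{a \mid e \sqsubseteq a\}$. Let $\mathcal P$ consist of the sets $P_e$ and, if $\sigma$ contains composition, the nonempty sets $P_e a$. This family is simply defined, as a member of $P_e a$ can be included among the parameters.

Suppose $\alg A$ is an algebra of partial functions. We show that $\mathcal P$ is admissible. We have $P_e = \tp(\dom(e))$, so by Lemma~\ref{lem:types} the members of $\mathcal P$ are $\sigma$-prime and satisfy (A3). For $a \in P_e$ we have $a/P_e = \up(e \rest a)$. In particular $a/P_a = \up a$, which gives (A1). The equation $(P_e a)b = P_e(a \compo b)$ gives (A2).

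For (A4), let $\R \in \sigma$. For every $a \in P_e$ we have
\begin{equation}\label{eq:arrow}
P_e \xrightarrow{a} P_{\R(e \rest a)}.
\end{equation}
With composition, this is Lemma~\ref{lem:types}(1), and it shows that every member of $\mathcal P$ has the form $P_e$. Without composition, it holds because every $b \in a/P_e$ extends $e \rest a$, and if some such $b$ is a test then $e \rest a$ is the identity on $\dom(e)$. As before, $P \xrightarrow{a} Q$ implies $\R(a) \in Q$.

Now let $\R(a) \in P_e$. With composition, $P_{a \compo e} \xrightarrow{a} P_e$. Without it, $P_a \xrightarrow{a} P_e$ unless $a$ is below a test. In that last case $a = \R(a) \in P_e$, and \eqref{eq:arrow} reads $P_e \xrightarrow{a} P_e$. So $\mathcal P$ is admissible.

By Proposition~\ref{prop:rep}, an algebra is therefore representable if and only if it satisfies the basic laws and $\mathcal P$ is admissible. This is a $\AEA$ condition.

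In a representable algebra each $P_e$ is closed, its germs being principal up-sets. In case (2) these are all the members of $\mathcal P$. In case (1) the other members are closed if the algebra is left distributive, by Lemma~\ref{lem:closed}. Proposition~\ref{prop:rep} and Lemma~\ref{lem:pointwise}(3) now give the two descriptions of $\MM$, and Lemma~\ref{lem:syntax} gives a $\AEA$ sentence for each. In case (2) the class is also closed under subalgebras, so the \L o\'s--Tarski theorem gives a universal sentence.
\end{proof}

\begin{theorem}\label{thm:update}
Let $\{\rest, \wedge, \upd\} \subseteq \sigma \subseteq \{\rest, \wedge, \upd, \compo, \D\}$. Then $\MM$ is axiomatised by a $\AEA$ sentence.
\end{theorem}

\begin{proof}
Call a subset of a $\sigma$-algebra \emph{flat} if it is closed under $\wedge$. For each element $a$, put
\[M_a = \bigl\{h \bigm| h \rest a \text{ is the meet of } \{b \mid b \sim a \text{ and } h \rest a \leq b\}\bigr\}.\]
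We claim that $\alg A \in \MM$ if and only if the following hold.
\begin{enumerate}[(a)]
\item The basic laws hold, $\alg A$ is left distributive, $a \wedge b$ is the meet of $a$ and $b$, $a[b] \sim a$, and (if $\D \in \sigma$) $\D(a) \sim a$.
\item Every $P \in \mathcal C$ is a closed $\sigma$-prime filter, and (if $\sigma$ contains composition) every $Pa$ is flat or belongs to $\mathcal C$.
\item Every $M_a$ is a flat filter.
\item If $a \neq b$, then $a/P \neq b/P$ for some $P \in \mathcal C$, or $b \notin M_a$, or $a \notin M_b$.
\end{enumerate}
Conditions (a) and (b) are $\AEA$, as in Lemma~\ref{lem:syntax}. The relation $h \in M_a$ is $\forall\exists$, and $a \in M_a$ always holds. So (c) and (d) are universal closures of Boolean combinations of $\forall\exists$ formulas, and are also $\AEA$.

\smallskip
\noindent\underline{Necessity} \,Let $\alg A$ be an algebra of partial functions whose identity representation is meet complete. Then (a) holds. The type of a non-branching point is flat, so (b) follows from Lemmas \ref{lem:closed}, \ref{lem:types}, and~\ref{lem:critical}.

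Let $u = h \rest a$ and $S = \{b \mid b \sim a \text{ and } u \leq b\}$. By meet completeness, $h \in M_a$ if and only if $u = \bigcap S$. All members of $S$ agree with $a$ on $\dom(u)$ and at the non-branching points of $\dom(a)$. At any other point of $\dom(a)$, some $c$ takes a value different from that of $a$, and then so does $(a[c])[u] \in S$. Hence $h \in M_a$ if and only if $h$ is defined at every non-branching point of $\dom(a)$. This gives (c).

For (d), take a point where $a$ and $b$ differ. If it is branching, its type is the required member of $\mathcal C$. If not, exactly one of $a$ and $b$ is defined there, so $b \notin M_a$ or $a \notin M_b$.

\smallskip
\noindent\underline{Sufficiency} \,Assume (a)--(d). A flat filter has just one germ, and it is $\sigma$-prime by (a). Let $\mathcal P$ consist of $\mathcal C$ and all closed flat filters.

We first show that $M_a \in \mathcal P$. An element below $a$ lies in $M_a$ exactly when it is the meet of a nonempty set of elements $b \sim a$. This property passes to meets. Let $S \subseteq M_a$ be nonempty with meet $c$. By flatness $a \wedge s \in M_a$ for each $s \in S$, so $a \wedge c = \bigwedge_s (a \wedge s) \in M_a$. Thus $c \in M_a$, as required.

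Now (A1) follows from (d). Suppose $\sigma$ contains composition. Left distributivity gives $a \compo (b \wedge c) = (a \compo b) \wedge (a \compo c)$, so $Pa$ is flat whenever $P$ is. With (b) and Lemma~\ref{lem:closed}, this proves (A2). If $a \compo b \equiv_P a \compo c$, then primeness and the same equation give $b \wedge c \in Pa$, which proves (A3). So $\mathcal P$ is an admissible set of closed filters, and Proposition~\ref{prop:rep} applies.
\end{proof}

We finish this section by showing that the prefix $\AEA$ is needed wherever we have used it.

\begin{example}\label{ex:swap}
Let a Boolean algebra $\alg B$ be represented as a field of subsets of $Z$. For $p \subseteq e$ in $\alg B$, let $f_{e,p}$ be the partial function on $Z \times \{0,1\}$ with domain $e \times \{0,1\}$ that sends $(z,i)$ to $(z,1-i)$ if $z \in p$, and fixes it otherwise. These functions form an $\Omega$-algebra $\alg S(\alg B)$. Each operation is computed by Boolean terms in the subscripts. For instance,
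\begin{gather*}
f_{e,p} \rest f_{e',p'} = f_{e \cap e',\, e \cap p'}, \qquad
f_{e,p} \compo f_{e',p'} = f_{e \cap e',\, (p \mathbin\triangle p') \cap e \cap e'},\\
f_{e,p}[f_{e',p'}] = f_{e,\, (p \setminus e') \cup (e \cap p')}, \qquad
\D(f_{e,p}) = \R(f_{e,p}) = f_{e,\varnothing}.
\end{gather*}
In particular, up to isomorphism $\alg S(\alg B)$ depends only on $\alg B$.
\end{example}

\begin{proposition}\label{prop:sharp}
None of the classes in Theorems \ref{thm:arest}, \ref{thm:horn}\textup{(1)}, and \ref{thm:update} is axiomatised by a set of $\EAE$ sentences.
\end{proposition}

\begin{proof}
First let $\mathsf K$ be a class from Theorem \ref{thm:arest} or~\ref{thm:update}. We show that the $\sigma$-reduct of $\alg S(\alg B)$ is in $\mathsf K$ if and only if $\alg B$ is atomic.

If $\alg B$ is atomic, take $Z$ to be its set of atoms. Every nonempty label is then a principal up-set, so the representation is meet complete, and also join complete by Lemma~\ref{lem:pointwise}(4). Conversely, take a representation witnessing membership of $\mathsf K$, and a nonzero $e \in \alg B$. The distinct elements $f_{e,\varnothing} \sim f_{e,e}$ have a branching point in their domain. By Lemma~\ref{lem:critical}, there is a critical pair $(f,g)$ with $f_{e,\varnothing} \in P_{f,g}$. In the representation of Example~\ref{ex:swap}, we have $\dom(f \setminus g) = w \times \{0,1\}$ for some $w \in \alg B$. By Lemma~\ref{lem:critical}(1), this $w$ is an atom below $e$.

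The proof of \cite[Proposition~4.8]{mclean}, which comes from \cite{mclean17}, shows the following. If $\alg B$ is an infinite atomic Boolean algebra and $\alg B'$ is a non-atomic one with infinitely many atoms, then every $\EAE$ sentence true in $\alg B$ is true in $\alg B'$. Since $\alg S$ is a quantifier-free interpretation, the same holds for $\alg S(\alg B)$ and $\alg S(\alg B')$. So $\mathsf K$ has no $\EAE$ axiomatisation.

For Theorem~\ref{thm:horn}(1) we adapt \cite[Example~5.4]{mclean}. For $1 \leq n \leq \omega$, let $\alg G_n$ be the $\sigma$-algebra of partial functions on $\{p,q\} \cup \N$ consisting of $\varnothing$, $\id_{\{p\}}$, $f = \{(p,q)\}$, and $e_i = \id_{\{q, i, i+1, \dots\}}$ for $i < n$. Let $\alg A$ be the union of $\aleph_0$ copies of each finite $\alg G_n$, all on disjoint sets. It is closed under nonempty intersections, so $\alg A \in \MM$.

Let $\alg A_n = \alg A \cup \alg G_n$, where all the $\alg G_n$ act on one further disjoint set. In $\alg A_\omega$ we have $\bigwedge_i e_i = \varnothing$ and $f \compo e_i = f$, so $\alg A_\omega$ is not left distributive. Suppose $\alg A \models \varphi(\bar a)$ with $\varphi$ a $\forall\exists$ formula. For each finite $n$ there is an isomorphism $\alg A \to \alg A_n$ fixing $\bar a$. So $\varphi(\bar a)$ holds in each of these $\alg A_n$, and hence in the union $\alg A_\omega$ of this chain. Thus every $\EAE$ sentence true in $\alg A$ is true in $\alg A_\omega \notin \MM$.
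\end{proof}

\section{Distributive lattices}\label{sec:lattices}

Following \cite{eh}, let $\mathbf{jCRL}$ and $\mathbf{mCRL}$ be the classes of bounded distributive lattices having, respectively, a join-complete and a meet-complete representation as a ring of sets, and let $\mathbf{biCRL}$ be their intersection. Prime filters of lattices are nonempty and proper, and an inaccessible one is called \defn{completely prime}. A lattice is in $\mathbf{jCRL}$ if and only if its completely prime filters separate its elements, and in $\mathbf{mCRL}$ if and only if its meet-closed prime filters do \cite[Section~2]{eh}.

We construct a lattice with no completely prime filters that has an elementary extension in $\mathbf{biCRL}$. A \defn{Schreier set} is a finite set $F$ of positive integers that is empty or satisfies $|F| \leq \min F$. What we exploit is that a nonempty Schreier set cannot be enlarged indefinitely, whereas in a nonstandard model of arithmetic it can.

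Let $Y$ be the set of sequences $x = (x_1, x_2, \dots)$ in which each $x_n$ is a Schreier subset of $\{1, \dots, n\}$. Put $\supp x = \{n \mid x_n \neq \varnothing\}$, and write $x \preceq y$ if
\begin{equation}\label{eq:order}
\text{for each } n \in \supp x, \text{ either } x_n = y_n \text{ or } y_n \text{ meets } \supp y \setminus \supp x.
\end{equation}
If $x \preceq y$ then $\supp x \subseteq \supp y$, with equality only when $x = y$. Suppose $x \preceq y \preceq z$, and let $n \in \supp x$ with $x_n \neq z_n$. If $y_n \neq z_n$, then $z_n$ meets $\supp z \setminus \supp y$. If $y_n = z_n$, then $z_n$ meets $\supp y \setminus \supp x$. Either way $z_n$ meets $\supp z \setminus \supp x$. So $\preceq$ is a partial order.

Let $x|n$ be the result of replacing the terms of $x$ after the $n$th by $\varnothing$. Then $x|n \preceq x$. Moreover $x \preceq y$ implies $x|n \preceq y|n$, since $y_j \subseteq \{1, \dots, j\}$.

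\begin{definition}
Let $T$ be the poset of members of $Y$ with finite support. Let $B_n$ be the finite Boolean algebra of those $p \subseteq T$ satisfying $x \in p \iff x|n \in p$ for all $x \in T$, and let $B = \bigcup_n B_n$. Let $L$ be the lattice of up-sets of $T$ that belong to $B$.
\end{definition}

If $s = s|n$, then the up-set $\up s$ of $T$ belongs to $B_n$. Every member of $L \cap B_n$ is a finite union of such sets.

\begin{lemma}\label{lem:standard}
The lattice $L$ has no completely prime filter.
\end{lemma}

\begin{proof}
Let $F$ be a prime filter. By primeness, the least member of $F \cap B_n$ is $\up s^n$ for some $s^n = s^n|n$. The sequences $s^{n+1}|n$ and $s^n$ lie in the same members of $L \cap B_n$, so they are equal. Hence there is $y \in Y$ such that, for all $n$ and all $a \in L \cap B_n$,
\[a \in F \iff y|n \in a.\]

We claim that there is an $l \geq 0$ such that for every $m > l$, some $n > m$ has $y_n \cap (l,m] = \varnothing$. If not, we can find $0 = l_0 < l_1 < \cdots$ such that $y_n$ meets $(l_i, l_{i+1}]$ whenever $n > l_{i+1}$. For large $n$ this gives $\min y_n \leq l_1 < |y_n|$, which is impossible for a Schreier set.

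Fix such an $l$, and put $c = \up(y|l) \in F$. We show that $c$ is the join of $\{a \in L \setminus F \mid a \subseteq c\}$. Let $b \in L$ be an upper bound of this set. Choose $m > l$ with $b \in B_m$, and then $n > m$ with $y_n \cap (l,m] = \varnothing$. Choose $s = s|n$ such that $s|m = y|l$ and, for $m < j \leq n$, the term $s_j$ is one of $\{1\}$ and $\{2\}$ and differs from $y_j$.

Then $\supp(y|n) \setminus \supp s \subseteq (l,m]$, so \eqref{eq:order} fails at $n$ for the pair $s$, $y|n$. Thus $\up s \notin F$. Also $y|l = s|m \preceq s$, so $\up s \subseteq c$. Hence $s \in b$. As $b \in B_m$, we get $y|l \in b$, that is, $c \subseteq b$.
\end{proof}

Members of $T$ and of $B$ have finite descriptions. So $T$, $B$, and $L$, together with the order, truncation, and membership relations, can be defined in $(\N, +, \times)$. Fix a \emph{countable} proper elementary extension $\N^*$ of this structure, and let $T^*$, $B^*_n$ (for $n \in \N^*$), $B^*$, and $L^*$ be given by the same definitions in $\N^*$. Then $B^*$ is a field of subsets of $T^*$, and $L^*$ is an elementary extension of $L$. Call an ultrafilter $U$ of $B^*$ \defn{good} if $U \cap L^*$ is a completely prime filter of $L^*$.

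\begin{lemma}\label{lem:nonstandard}
Every nonempty $p \in B^*$ belongs to a good ultrafilter.
\end{lemma}

\begin{proof}
Let $p \in B^*_m$ and $s = s|m \in p$. As $\N^*$ is countable, it has a cofinal sequence $k_0 < k_1 < \cdots$, indexed by $\N$, with $k_0$ nonstandard and greater than $m$. For positive $n \in \N^*$, put
\[y_n = \begin{cases}
s_n & \text{if } n < k_0,\\
\{k_0, \dots, k_i\} & \text{if } k_i \leq n < k_{i+1}.
\end{cases}\]
These are Schreier sets in the sense of $\N^*$, because $i + 1 < k_0$. Each truncation $y|n$ is definable in $\N^*$ from finitely many parameters, so it belongs to $T^*$. Let $U$ consist of those $q \in B^*$ that contain $y|n$ for all sufficiently large $n$. For $q \in B^*_n$, we have $q \in U$ if and only if $y|n \in q$. So $U$ is an ultrafilter containing $p$.

Let $c \in U \cap L^*$. Choose $k = k_i$ with $c \in B^*_{k-1}$, and put
\[t = y|(k-1), \qquad b = \{x \in T^* \mid x|k \not\preceq t\} \in L^*.\]
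Then $t \in c \setminus b$. By Lemma~\ref{lem:fo}, it is enough to show that $b$ is an upper bound of $L^* \setminus U$.

So let $a \in L^*$ contain some $x$ with $x|k \preceq t$. Then $k \notin \supp x$. For any $N \geq k$ with $x = x|N$, we verify \eqref{eq:order} for the pair $x$, $y|N$. At $n < k$ it follows from $x|k \preceq t$. At $k < n \leq N$ it holds because $k \in y_n$ and $k \in \supp(y|N) \setminus \supp x$. Hence $y|N \in a$ for all large $N$, and so $a \in U$.
\end{proof}

\begin{theorem}\label{thm:eh}
None of $\mathbf{jCRL}$, $\mathbf{mCRL}$, and $\mathbf{biCRL}$ is closed under elementary equivalence. In particular, none is elementary.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:standard}, $L \notin \mathbf{jCRL}$. Applying Lemma~\ref{lem:nonstandard} to the differences $a \setminus b$ of members of $L^*$ shows that $L^* \in \mathbf{jCRL}$. For $s \in T^*$, the prime filter $\{a \in L^* \mid s \in a\}$ has the least element $\up s$, so it is meet closed. These filters separate the elements of $L^*$, so $L^* \in \mathbf{biCRL}$. This deals with $\mathbf{jCRL}$ and $\mathbf{biCRL}$, and the order duals of $L$ and $L^*$ deal with $\mathbf{mCRL}$.
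\end{proof}

\section{Non-elementary classes}\label{sec:negative}

Let $E$ be the lattice of down-sets of $T$ that belong to $B$, and define $E^*$ correspondingly. Complementation identifies these with the order duals of $L$ and $L^*$. Thus $E$ has no meet-closed prime filter, whereas $U \cap E^*$ is meet closed in $E^*$ for every good $U$. Neither lattice has atoms, since a nonempty $e \in E \cap B_n$ properly includes the nonempty down-set $\{x \in e \mid x_{n+1} = \varnothing\}$.

\begin{proposition}\label{prop:lattice}
Suppose $\sigma$ omits $\arest$. Then $\JJ$ is not elementary. If $\sigma$ contains $\pref$, then neither is $\MM$.
\end{proposition}

\begin{proof}
Make any distributive lattice a $\sigma$-algebra by reading $\rest$, $\compo$, and $\wedge$ as meet, reading $\pref$ as join, and putting $a[b] = \D(a) = \R(a) = a$. The order $\leq$ is the lattice order, and a representation by sets gives a representation by the identity functions on those sets. So $L^* \in \JJ$ and $E^* \in \MM$.

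In a join-complete representation of $L$, some type would be nonempty, and it would be a completely prime filter. So $L \notin \JJ$.

Suppose $\sigma$ contains $\pref$ and $\theta$ is a meet-complete representation of $E$. Choose $(x,y) \in \theta(T) \setminus \theta(\varnothing)$. Then $\tp(x)$ is a prime filter of $E$. It is also the label of $(x,y)$, so it is meet closed, a contradiction. So $E \notin \MM$.
\end{proof}

Update acts trivially on identity functions, so the two remaining cases need other algebras. In the first, update is used to force a filter to be prime.

\begin{proposition}\label{prop:nomeet}
If $\{\rest, \upd\} \subseteq \sigma \subseteq \{\rest, \upd, \compo, \D, \R\}$, then $\MM$ is not elementary.
\end{proposition}

\begin{proof}
Represent $B$ as a field of subsets of a set $Z$, and add to $Z \times \{0,1\}$ a new point $v_d$ for each nonempty $d \in E$. With the notation of Example~\ref{ex:swap}, let $\alg F$ consist of the functions
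\[g_d = \id_{\{v_d\}} \qquad\text{and}\qquad h_{e,p} = f_{e,p} \cup \id_{\{v_d \mid d \subseteq e\}},\]
where $e \in E$, $p \in B$, and $p \subseteq e$. Note that $h_{\varnothing,\varnothing} = \varnothing$.

The $h_{e,p}$ obey the formulas displayed in Example~\ref{ex:swap}. A restriction or composition with $g_d$ as one argument is $g_d$ or $\varnothing$, according to whether the other argument is defined at $v_d$. An update with $g_d$ as one argument returns its first argument, and $\D(g_d) = \R(g_d) = g_d$. So $\alg F$ is a $\sigma$-algebra, first-order interpretable in $(B,E)$ independently of $Z$. Define $\alg F^*$ in the same way from $(B^*,E^*)$, representing $B^*$ over its good ultrafilters, as Lemma~\ref{lem:nonstandard} permits. Then $\alg F$ and $\alg F^*$ are elementarily equivalent.

To see that $\alg F^* \in \MM$, let a nonempty $S \subseteq \alg F^*$ have meet $m$. We must show that $m$ is defined wherever $\bigcap S$ is. At $v_d$ this holds because $g_d$ is then a lower bound of $S$. Suppose $\bigcap S$ is defined at $(U,i)$. Then each member of $S$ is some $h_{e,p}$ with $e \in U$. Let $S'$ be the set of these $e$. The nonempty lower bounds of $S'$ in $E^*$ are exactly the $d$ with $v_d \in \dom(m)$. As $E^*$ has no atoms, $m$ is not of the form $g_d$. So $m = h_{e,p}$ with $e = \bigwedge S'$. Since $U$ is good, $e \in U$, and $m$ is defined at $(U,i)$.

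Now suppose $\theta$ is a meet-complete representation of $\alg F$. The distinct elements $h_{T,\varnothing} \sim h_{T,T}$ take different values at some point $x$. Put
\[\nu(e) = \theta(h_{T,e})(x), \qquad F = \{e \in E \mid h_{e,\varnothing} \in \tp(x)\}.\]
Then $F$ is a lattice filter of $E$. For $e, e' \in E$ we have $h_{T, e \cup e'} = h_{T,e}[h_{e',e'}]$ and $h_{e',\varnothing} \sim h_{e',e'} \leq h_{T,T}$. So $\nu(e \cup e')$ is $\nu(T)$ if $e' \in F$, and $\nu(e)$ otherwise. Taking $e = \varnothing$ shows that $e' \notin F$ if and only if $\nu(e') = \nu(\varnothing)$. It follows that $E \setminus F$ contains $\varnothing$ and is closed under binary unions, so $F$ is prime.

If $e$ is the meet in $E$ of a nonempty $S' \subseteq F$, then $h_{e,\varnothing}$ is the meet in $\alg F$ of $\{h_{s,\varnothing} \mid s \in S'\}$. All members of this set lie in the label of $(x, \nu(\varnothing))$, so $e \in F$. Thus $F$ is a meet-closed prime filter of $E$, a contradiction.
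\end{proof}

In the second case, range allows a point to be followed down a chain one step at a time. The use of the cuts $j + \N$ in a nonstandard model is similar to that in \cite{egrot}.

\begin{proposition}\label{prop:range}
If $\{\rest, \upd, \R\} \subseteq \sigma \subseteq \{\rest, \upd, \R, \compo, \wedge, \D\}$, then $\MM$ is not elementary.
\end{proposition}

\begin{proof}
Let $I$ be $\N$ or $\N^*$, and take distinct points $x_n, z_n, w_n$ for $n \in I$. Put $s_n = \{(x_n, z_n)\}$ and
\[e'_n = \id_{\{z_m \mid m \geq n\}}, \qquad d'_n = e'_{n+1} \cup \id_{\{x_n\}}, \qquad a'_n = e'_{n+1} \cup s_n.\]
Let $W_n = \{w_j \mid n \leq j + k \text{ for some } k \in \N\}$, and obtain $e_n$, $d_n$, and $a_n$ by adding $\id_{W_n}$ to the three primed functions. Call these last three functions \emph{large}. Let $\alg F_I$ consist of the primed functions, the large functions, the singletons $s_n$, $\id_{\{x_n\}}$, $\id_{\{z_n\}}$, and $\varnothing$.

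We check that this is a $\sigma$-algebra. Applied to primed functions with indices $m$ and $n$, each of $\rest$, $\compo$, and $\wedge$ gives a primed function with index $\max(m,n)$ or $\max(m,n)+1$. If an argument is a singleton or empty, these operations give one of our singletons or $\varnothing$. The operations $\D$ and $\R$ preserve being primed or a singleton, and keep the index. An update can change its first argument only by switching the value at $x_n$ between $x_n$ and $z_n$.

Finally, $W_n = W_{n+1}$ and $W_m \cap W_n = W_{\max(m,n)}$. So large functions behave as their primed versions do, with the result being large just when all arguments are (for update, when the first is). The operation tables are defined from the order on $I$ in the same first-order way for both choices of $I$. Hence $\alg F_\N$ and $\alg F_{\N^*}$ are elementarily equivalent.

Let a nonempty $S \subseteq \alg F_{\N^*}$ have meet $m$. Because the singletons are present, $m$ agrees with $\bigcap S$ on the points $x_n$ and $z_n$. Suppose $\bigcap S$ is defined at $w_j$. The set $H = \{N \in \N^* \mid N > j + k \text{ for all } k \in \N\}$ is nonempty and has no least element. Each member of $S$ is large with index outside $H$, so $e_N$ is a lower bound of $S$ for every $N \in H$. Hence $m$ is large, and its index is at most $N$ for every $N \in H$. That index is therefore outside $H$, and $m$ is defined at $w_j$. Thus $\alg F_{\N^*} \in \MM$.

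Now suppose $\theta$ is a meet-complete representation of $\alg F_\N$. Since $e_n = \R(a_n)$, each $\theta(e_n)$ is an identity function. As $e'_0 < e_0$, there is a point $w$ with $(w,w) \in \theta(e_0) \setminus \theta(e'_0)$. We show by induction that $(w,w) \in \theta(e_n)$ for all $n$.

Given this for $n$, there is an $x$ with $(x,w) \in \theta(a_n)$. Since $s_n \leq a_n$ and $\R(s_n) \leq e'_0$, the function $\theta(s_n)$ is undefined at $x$. As $a_n = d_n[s_n]$, we get $(x,w) \in \theta(d_n)$. The meet of $a_n$ and $d_n$ is $e_{n+1}$, so $(x,w) \in \theta(e_{n+1})$ and $x = w$. This completes the induction.

But in $\alg F_\N$ we have $\bigwedge_n e_n = \varnothing \leq e'_0$, so $(w,w) \in \theta(e'_0)$, a contradiction.
\end{proof}

Every signature has now been accounted for. The second part of the following theorem includes the answer to \cite[Problem~8.2]{mclean}.

\begin{theorem}\label{thm:main}
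Let $\{\rest\} \subseteq \sigma \subseteq \{\rest, \arest, \compo, \wedge, \upd, \pref, \D, \A, \R\}$.
\begin{enumerate}
\item If $\sigma$ contains $\arest$ or $\A$, then each of $\JJ$ and $\MM$ is axiomatised by a $\AEA$ sentence and by no set of $\EAE$ sentences.
\item Otherwise $\JJ$ is not elementary, and $\MM$ is as follows.
\begin{enumerate}
\item If $\sigma$ contains $\pref$, or contains $\upd$ but not $\wedge$, or contains both $\upd$ and $\R$, then $\MM$ is not elementary.
\item If $\sigma$ omits $\pref$ and $\upd$, and either omits composition or contains $\R$, then $\MM$ is the class of all representable algebras and is axiomatised by a universal sentence.
\item In the remaining cases, $\MM$ is axiomatised by a $\AEA$ sentence and by no set of $\EAE$ sentences.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The axiomatisations are Theorems \ref{thm:arest}, \ref{thm:horn}, and~\ref{thm:update}, and the statements about $\EAE$ sentences are Proposition~\ref{prop:sharp}. The non-elementary cases are Propositions \ref{prop:lattice}, \ref{prop:nomeet}, and~\ref{prop:range}.
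\end{proof}

\section{Open problems}\label{sec:problems}

A class that is not elementary still has a first-order theory, and our examples do not determine it.

\begin{problem}
Is the first-order theory of $\mathbf{jCRL}$ finitely axiomatisable? What of the theories of the non-elementary classes in Theorem~\ref{thm:main}?
\end{problem}

The functions constructed in Proposition~\ref{prop:rep} are in general far from injective. For the signature of \cite{bm}, requiring injectivity does not change the class of completely representable algebras, but with composition it imposes new laws.

\begin{problem}
For the signatures of Theorem~\ref{thm:main}, determine when the algebras having a meet-complete, or a join-complete, representation by \emph{injective} partial functions form an elementary class.
\end{problem}

\end{document}
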